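\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\title[K\"ahler--Einstein counterexamples to Gamma conjecture I]%
{K\"ahler--Einstein counterexamples\\[1ex]to Conjecture $\cO$ and Gamma conjecture I}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct K\"ahler--Einstein Fano manifolds of every index that violate Conjecture~$\cO$,
and K\"ahler--Einstein Fano manifolds that satisfy Conjecture~$\cO$ but violate Gamma conjecture~I.
We also show that the two conjectures cannot both hold for all K-stable Fano manifolds.
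\end{abstract}

\maketitle

Let $X$ be a complex Fano manifold of index $r$.
Small quantum multiplication by $c_1(X)$, with all Novikov variables set to~$1$,
is an operator on the even cohomology of~$X$. Denote its spectral radius by~$T(X)$.
\emph{Conjecture~$\cO$} of Galkin, Golyshev and Iritani~\cite[\S3]{GGI} predicts that
$T(X)$ is an eigenvalue of algebraic multiplicity one,
and that every eigenvalue of absolute value~$T(X)$ has the form $\zeta T(X)$ with~$\zeta^r = 1$.

The number $T(X)$ governs the growth of Givental's $J$-function along the anticanonical line,
\begin{equation*}
J_X(t) = t^{c_1(X)} \sum_{d \ge 0} J_d\, t^d,
\qquad J_d \in H^{\mathrm{even}}(X,\CC).
\end{equation*}
Namely, if $X$ satisfies Conjecture~$\cO$, then by~\cite[\S3]{GI} there is a nonzero class $A_X$ such that
\begin{equation}
\label{eq:asymptotics}
J_X(t) = t^{-\dim X/2}\, e^{T(X)t}\,(A_X + o(1))
\qquad\text{as $t \to +\infty$}.
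\end{equation}
\emph{Gamma conjecture~I} predicts that $A_X$ is then proportional to the Gamma class
$\widehat\Gamma_X = \prod \Gamma(1 + \delta_i)$, where the $\delta_i$ are the Chern roots of the tangent bundle.
A necessary condition for this can be read off from the \emph{quantum period}~$G_X(t)$,
the component of $J_X(t)$ in $H^0(X,\CC)$.
Recall that the exponential type of an entire function $\sum a_d t^d$ equals $\limsup\, (d!\,\|a_d\|)^{1/d}$.
We write $\tau(X)$ and $\gamma(X)$ for the exponential types of $\sum J_d t^d$ and of $G_X(t)$, respectively.

\begin{lemma}[{cf.~\cite[\S3]{GGI}}]
\label{lemma:types}
If $X$ satisfies Conjecture~$\cO$, then $\tau(X) = T(X)$.
If it also satisfies Gamma conjecture~I, then $\gamma(X) = \tau(X)$.
\end{lemma}

\begin{proof}
Let $C$ be quantum multiplication by $c_1(X)$ and let $\mu$ be the grading operator.
The quantum differential equation says that $J_X(t) = t^{-\dim X/2}\,\Psi(t)(1)$,
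where the operator-valued function $\Psi$ satisfies $\Psi' = \Psi \circ (C - \mu/t)$.
For any $\delta > 0$ there is a norm on cohomology with $\|C\| \le T(X) + \delta$.
Gronwall's inequality along rays then gives $\|\Psi(t)\| = O(e^{(T(X) + 2\delta)|t|})$ for $|t| \ge 1$ and $|\arg t| \le \pi$.
So $\gamma(X) \le \tau(X) \le T(X)$.
On the other hand, \eqref{eq:asymptotics} gives $\tau(X) \ge T(X)$.
If $A_X$ is proportional to $\widehat\Gamma_X$, its component in $H^0(X,\CC)$ is nonzero,
and \eqref{eq:asymptotics} gives $\gamma(X) \ge T(X)$ as well.
\end{proof}

Both conjectures hold for Grassmannians~\cite{GGI}, Fano threefolds of Picard number one~\cite{GZ}
and del Pezzo surfaces~\cite{HKLY}, and Conjecture~$\cO$ holds for all flag varieties~\cite{CL}.
In general they are false: Galkin, Hu, Iritani, Ke, Li and Su~\cite{GHIKLS}
found counterexamples to both among the bundles $\PP_{\PP^n}(\cO \oplus \cO(n))$.
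These manifolds have non-reductive automorphism groups, so they carry no K\"ahler--Einstein metric.
This leaves the possibility that the failure is caused by instability,
and that the conjectures survive for K\"ahler--Einstein, or at least for K-stable, Fano manifolds.
As far as we know, this was undecided. Here we rule it out.

We give two families of toric K\"ahler--Einstein examples.
The first starts in dimension~$7$, contains manifolds of every index,
and violates Conjecture~$\cO$ (Theorem~\ref{theorem:symmetric}).
The second starts in dimension~$17$, satisfies Conjecture~$\cO$,
and violates Gamma conjecture~I (Theorem~\ref{theorem:asymmetric}).
A double cover then gives a K-stable example (Theorem~\ref{theorem:stable}).
As in~\cite{GHIKLS}, a large eigenvalue comes from a contractible subvariety with negative normal bundle.
We use two such subvarieties and make their contributions to the Futaki invariant cancel,
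as Koiso and Sakane did for $\PP^1$-bundles~\cite{KS}.
The cancellation only requires two numerical invariants of the subvarieties to agree,
and this leaves enough freedom to control the quantum spectrum.

\bigskip

We will use three facts about a toric Fano manifold $X$ with invariant prime divisors $D_1,\dots,D_N$.

First, by~\cite{WZ}, $X$ admits a K\"ahler--Einstein metric if and only if the moment polytope
\begin{equation*}
\Delta = \Big\{ (s_1,\dots,s_N) \in \RR_{\ge 0}^N \;\Big|\; \sum s_iD_i = -K_X \text{ in } H^2(X,\RR) \Big\}
\end{equation*}
has barycenter $(1,\dots,1)$.

Second, by~\cite{B,G}, the small quantum cohomology ring with Novikov variables set to~$1$
is the ring of functions on a finite subscheme $Z \subset (\CC^*)^N$, with $D_i$ corresponding to the coordinate~$z_i$.
The scheme $Z$ is defined by the linear relations between the classes $D_i$ and by the equations
$\prod z_i^{D_i \cdot \beta} = 1$ for $\beta \in H_2(X,\ZZ)$.
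So the eigenvalues of quantum multiplication by $c_1(X)$ are the values on $Z$ of the function
\begin{equation*}
W = z_1 + \dots + z_N,
\end{equation*}
and the multiplicity of an eigenvalue is the sum of the lengths of $Z$ at the points where it is attained.

Third, by~\cite{G},
\begin{equation}
\label{eq:givental}
J_d = \sum_{-K_X \cdot \beta = d}\ \prod_{i=1}^N
\frac{\prod_{j \le 0} (D_i + j)}{\prod_{j \le D_i \cdot \beta} (D_i + j)},
\end{equation}
where $\beta$ runs over the effective curve classes.
The component in $H^0(X,\CC)$ of the summand is $1/\prod (D_i \cdot \beta)!$ if all $D_i \cdot \beta$ are nonnegative,
and is zero otherwise.
By the multinomial theorem, the coefficient of $t^d$ in $G_X(t)$ lies between $0$ and $N^d/d!$. Hence
\begin{equation}
\label{eq:period-bound}
\gamma(X) \le N.
\end{equation}

Now let $B_1$ and $B_2$ be products of projective spaces, with ample divisor classes $L_1$ and~$L_2$.
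Assume that
\begin{equation}
\label{eq:balanced}
\dim B_1 = \dim B_2,
\qquad
-K_{B_1} = \kappa L_1,
\qquad
-K_{B_2} = \kappa L_2
\end{equation}
for a rational number $\kappa$.
For an integer $1 \le r < \kappa$ consider the projective bundle of lines
\begin{equation}
\label{eq:bundle}
X = \PP_{B_1 \times B_2}\big(\cO(-L_1)^{\oplus r} \oplus \cO(-L_2)^{\oplus r}\big),
\end{equation}
and let $\cO(-H)$ be its tautological subbundle.
For $r = 1$ this is the standard resolution of the join of the polarized varieties $B_1$ and $B_2$.
The manifold $X$ is toric.
Its invariant prime divisors are the preimages of the coordinate hyperplanes in the factors of $B_1 \times B_2$,
together with $r$ divisors of class $H - L_1$ and $r$ divisors of class $H - L_2$.

\begin{lemma}
\label{lemma:ke}
The manifold~\eqref{eq:bundle} is Fano and admits a K\"ahler--Einstein metric.
\end{lemma}

\begin{proof}
Adding up the invariant divisors, we find
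\begin{equation}
\label{eq:anticanonical}
-K_X = 2rH + (\kappa - r)(L_1 + L_2).
\end{equation}
The class $H$ is nef and relatively ample, and $L_1 + L_2$ is the pullback of an ample class on the base.
So $-K_X$ is positive on all invariant curves, and hence is ample.

Take a point of $\Delta$, and let $r + \theta$ be the sum of the $r$ coordinates
that correspond to the divisors of class $H - L_1$.
The equations of $\Delta$ say the following.
The coordinates of the divisors of class $H - L_2$ add up to $r - \theta$.
The $e$ coordinates that correspond to a factor $\PP^{e-1}$ add up to $e(1 + \theta/\kappa)$ for a factor of $B_1$,
and to $e(1 - \theta/\kappa)$ for a factor of~$B_2$.
Thus the slice of $\Delta$ at $\theta \in [-r,r]$ is a product of simplices, of volume proportional to
\begin{equation*}
(r + \theta)^{r-1}\,(r - \theta)^{r-1}\,(\kappa + \theta)^{\dim B_1}\,(\kappa - \theta)^{\dim B_2}.
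\end{equation*}
By~\eqref{eq:balanced} this is an even function, so the mean value of $\theta$ on $\Delta$ is zero.
Each coordinate of the barycenter of the slice equals $1 \pm \theta/r$ or $1 \pm \theta/\kappa$.
Therefore the barycenter of $\Delta$ is~$(1,\dots,1)$.
\end{proof}

Linearly equivalent invariant divisors give the same function on $Z$.
We write $u$ and $v$ for the functions given by $H - L_1$ and $H - L_2$.
To write down the multiplicative equations of $Z$ we use the basis of $H_2(X,\ZZ)$
dual to the basis formed by $H$ and the hyperplane classes of the factors of the base.

\bigskip

For the first family we choose the two halves of the base to be equal.
Let $n \ge 3$ and $r \ge 1$, and take
\begin{equation*}
B_1 = B_2 = \PP^{r(n+1)-1},
\qquad
L_1 = nH_1,
\qquad
L_2 = nH_2,
\end{equation*}
where $H_1$ and $H_2$ are the hyperplane classes.
Then~\eqref{eq:balanced} holds with $\kappa = r(n+1)/n > r$.

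\begin{theorem}
\label{theorem:symmetric}
With these data, $X$ is a K\"ahler--Einstein Fano manifold of index~$r$ and dimension $2r(n+2) - 3$
that violates Conjecture~$\cO$.
In particular, the conjecture fails for the K\"ahler--Einstein $7$-fold
\begin{equation*}
\PP_{\PP^3 \times \PP^3}\big(\cO(-3,0) \oplus \cO(0,-3)\big).
\end{equation*}
\end{theorem}

\begin{proof}
The metric exists by Lemma~\ref{lemma:ke}.
By~\eqref{eq:anticanonical} we have $-K_X = r(2H + H_1 + H_2)$, so the index is~$r$.
The number of invariant divisors is $N = 2r(n+2)$.
If $x$ and $y$ are the functions given by $H_1$ and $H_2$, then $Z \subset (\CC^*)^4$ is defined by
\begin{equation*}
x^{r(n+1)} = u^{rn},
\qquad
y^{r(n+1)} = v^{rn},
\qquad
(uv)^r = 1,
\qquad
u + nx = v + ny,
\end{equation*}
and $W = r\big((n+1)(x+y) + u + v\big)$.

The involution $(x,u) \leftrightarrow (y,v)$ preserves both $Z$ and $W$.
At a fixed point we have $u^{2r} = 1$, so all four coordinates have absolute value~$1$, and $|W| \le N$.
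Consequently, every eigenvalue of absolute value greater than $N$ has multiplicity at least two.
It remains to show that $T(X) > N$.

For $t > 0$ set
\begin{equation*}
x = y^{-1} = (-t)^n,
\qquad
u = v^{-1} = (-t)^{n+1}.
\end{equation*}
The first three equations of $Z$ hold, and the last one becomes
\begin{equation*}
t^{2n+1}(n - t) = nt - 1.
\end{equation*}
The left side is smaller than the right side at $t = n$.
It is larger at $t = n - \frac12$, because there $nt < 2t^2 < t^7/2$.
So there is a solution with $n - \frac12 < t < n$, and at the corresponding point of $Z$
\begin{equation*}
|W| = r\big(t^n(n + 1 - t) + t^{-n}(n + 1 - t^{-1})\big) > r\big(n - \tfrac12\big)^n > 2r(n+2) = N.
\qedhere
\end{equation*}
\end{proof}

\bigskip

In the first family the symmetry forces the large eigenvalues to come in pairs.
To obtain a manifold to which Gamma conjecture~I applies, we break the symmetry but keep~\eqref{eq:balanced}.
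Let $r \in \{1,2\}$ and $m \ge 1$, and put $k = 3rm + 1$ and $b = k - m$.
Then $k(3r-1) = 3rb - 1$, and
\begin{equation}
\label{eq:kb}
k \ge 4,
\qquad
b \ge 3,
\qquad
\tfrac23 k \le b \le k - 1.
\end{equation}
Take
\begin{equation*}
B_1 = (\PP^{3r-1})^k,
\qquad
B_2 = \PP^{3rb-1},
\qquad
L_1 = 2(H_1 + \dots + H_k),
\qquad
L_2 = 2bH',
\end{equation*}
where $H_1,\dots,H_k$ and $H'$ are the hyperplane classes.
Then~\eqref{eq:balanced} holds with $\kappa = 3r/2$.

\begin{theorem}
\label{theorem:asymmetric}
With these data, $X$ is a K\"ahler--Einstein Fano manifold of index~$r$ that satisfies Conjecture~$\cO$.
Moreover, $\gamma(X) < \tau(X)$, so $X$ violates Gamma conjecture~I.
In particular, this applies to the $17$-fold
\begin{equation*}
\PP_{(\PP^2)^4 \times \PP^8}\big(\cO(-2,-2,-2,-2,0) \oplus \cO(0,0,0,0,-6)\big).
\end{equation*}
\end{theorem}

\begin{proof}
The metric exists by Lemma~\ref{lemma:ke}, and $-K_X = r(2H + \sum H_i + bH')$ by~\eqref{eq:anticanonical}, so the index is~$r$.
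Let $x_1,\dots,x_k$ and $y$ be the functions given by $H_1,\dots,H_k$ and~$H'$.
Then $Z \subset (\CC^*)^{k+3}$ is defined by the multiplicative equations
\begin{equation}
\label{eq:multiplicative}
x_i^{3r} = u^{2r},
\qquad
y^{3rb} = v^{2rb},
\qquad
(uv)^r = 1
\end{equation}
and the linear equation
\begin{equation}
\label{eq:linear}
u + 2\sum x_i = v + 2by.
\end{equation}
Put $w = W/r$. Using~\eqref{eq:linear} we can write this function in three ways:
\begin{equation}
\label{eq:w}
w = 3\sum x_i + 3by + u + v
= \sum x_i + 5by + 2v
= 6\sum x_i + \tfrac52 u - \tfrac12 v.
\end{equation}
At a point of $Z$ set $\sigma = |u|^{1/3}$, so that $|x_i| = \sigma^2$, $|y| = \sigma^{-2}$ and $|v| = \sigma^{-3}$.
In the estimates below we use~\eqref{eq:kb} without further mention.

First, we show that $|w| < 4k^3 - 1$, unless $\sigma > 2k - 1$ and $x_1 = \dots = x_k$.

If $\sigma \le 1$, then~\eqref{eq:linear} gives $\sigma^{-2}(\sigma^{-1} - 2b) \le 2k + 1 < 4b^2$.
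Hence $\sigma^{-1} < 2b + 1 \le 2k - 1$, and the third expression in~\eqref{eq:w} gives
\begin{equation*}
|w| \le 6k + \tfrac52 + \tfrac12(2k-1)^3 = 4k^3 - 6k^2 + 9k + 2 < 4k^3 - 1.
\end{equation*}
If $1 \le \sigma \le 2k - 1$, the second expression gives
\begin{equation*}
|w| \le k(2k-1)^2 + 5k + 2 = 4k^3 - 4k^2 + 6k + 2 < 4k^3 - 1.
\end{equation*}
Suppose that $\sigma > 2k - 1$ and two of the $x_i$ are distinct.
Their ratio is a nontrivial sixth root of unity, so their sum has absolute value at most $\sqrt3\,\sigma^2$.
Hence $|\sum x_i| \le (k - \frac14)\sigma^2$.
Now~\eqref{eq:linear} gives $\sigma \le 2k - \frac12 + 2b\sigma^{-4} + \sigma^{-5} < 2k$,
and the second expression in~\eqref{eq:w} gives
\begin{equation*}
|w| \le 4k^2\big(k - \tfrac14\big) + 5b\sigma^{-2} + 2\sigma^{-3} < 4k^3 - k^2 + 1 < 4k^3 - 1.
\end{equation*}

Next, we describe the remaining points, those with $\sigma > 2k-1$ and $x_1 = \dots = x_k$.
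At such a point $x_1^3 = \pm u^2$, and the minus sign is possible only for $r = 2$.
For $r = 2$, changing the signs of all coordinates is an automorphism of $Z$
that exchanges the two cases and takes $w$ to~$-w$.
So it is enough to consider the case $x_1^3 = u^2$. With $s = -u/x_1$ we then have
\begin{equation}
\label{eq:component}
x_i = s^2,
\qquad
u = -s^3,
\qquad
y = \omega s^{-2},
\qquad
v = \eps s^{-3},
\end{equation}
where $\omega^{3rb} = 1$, and where $\eps = -1$ if $r = 1$ and $\eps = \pm1$ if $r = 2$.
The equations~\eqref{eq:multiplicative} define a smooth one-dimensional subgroup of the torus,
and for each pair $(\eps,\omega)$ the formulas~\eqref{eq:component} identify one of its connected components with~$\CC^*$.
On this component~\eqref{eq:linear} becomes
\begin{equation}
\label{eq:s}
s - 2k + 2b\omega s^{-4} + \eps s^{-5} = 0,
\end{equation}
and the first expression in~\eqref{eq:w} becomes
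\begin{equation*}
F_{\eps,\omega}(s) = 3ks^2 - s^3 + 3b\omega s^{-2} + \eps s^{-3}.
\end{equation*}
The derivative $F'_{\eps,\omega}(s)$ is $-3s$ times the left side of~\eqref{eq:s}.

Fix $\eps$, and allow $\omega$ to be any complex number with $|\omega| \le 4$.
For $|s| \ge 2k - 1$ we have
\begin{equation}
\label{eq:error}
|2b\omega s^{-4} + \eps s^{-5}| \le \frac{8k+1}{(2k-1)^4} < \frac1{50}.
\end{equation}
So any root of~\eqref{eq:s} with $|s| \ge 2k-1$ is within $1/50$ of $2k$.
By Rouch\'e's theorem on the disc $|s - 2k| \le 1$, there is exactly one such root $s(\omega)$, and it is simple.
It depends holomorphically on~$\omega$ and is real for real~$\omega$.
Put $w_\eps(\omega) = F_{\eps,\omega}(s(\omega))$.
The identity $3ks^2 - s^3 = 4k^3 - (s - 2k)^2(s + k)$ and~\eqref{eq:error} give
\begin{equation}
\label{eq:w-estimate}
|w_\eps(\omega) - 4k^3|
\le \frac{(8k+1)(3k+1)}{50(2k-1)^4} + \frac{12(k-1)}{(2k-1)^2} + \frac1{(2k-1)^3} < 1.
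\end{equation}
Thus each of the pairs $(\eps,\omega)$ in~\eqref{eq:component} contributes exactly one point of $Z$ with $\sigma > 2k-1$.
This point is reduced, and $|w| > 4k^3 - 1$ there.

It remains to compare these values of $w$. We claim that
\begin{equation}
\label{eq:maximum}
|w_\eps(\omega)| < w_\eps(1)
\qquad\text{for $|\omega| = 1$, $\omega \ne 1$}.
\end{equation}
Since $s(\omega)$ is a critical point of $F_{\eps,\omega}$, we have $w_\eps'(\omega) = 3b\,s(\omega)^{-2}$. Write
\begin{equation*}
h(\omega) = \frac{w_\eps'(\omega)}{w_\eps(\omega)} = \frac{3b}{s(\omega)^2\, w_\eps(\omega)} = \sum_{l \ge 0} h_l\,\omega^l.
\end{equation*}
The coefficients $h_l$ are real, and $h_0 > 0$.
By~\eqref{eq:error} and~\eqref{eq:w-estimate}, the ratios $s(\omega)/(2k)$ and $w_\eps(\omega)/(4k^3)$
differ from $1$ by less than $1/256$ on the disc $|\omega| \le 4$.
So $|h(\omega) - h_0| < h_0$ on this disc, and Cauchy's inequalities give $|h_l| \le 4^{-l}h_0$.
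For $0 < \varphi < \pi$ we have $|\sin((l+1)\varphi)| \le (l+1)\sin\varphi$, hence
\begin{align*}
\frac{d}{d\varphi} \log|w_\eps(e^{i\varphi})|
&= -\sum_{l \ge 0} h_l \sin((l+1)\varphi) \\
&\le -h_0 \sin\varphi\, \Big(1 - \sum_{l \ge 1} (l+1)4^{-l}\Big)
= -\tfrac29\, h_0 \sin\varphi < 0.
\end{align*}
Together with the symmetry under complex conjugation, this proves~\eqref{eq:maximum}.

For $r = 2$ we also have to compare the two signs.
The real function $F_{\eps,1}$ has positive derivative at $2k-1$, negative derivative at $2k+1$,
and a single critical point in between.
So $w_\eps(1)$ is its maximum on $[2k-1,2k+1]$.
Since $F_{1,1} > F_{-1,1}$ on this interval, we get $w_1(1) > w_{-1}(1)$.

We conclude that for $r = 1$ the maximum of $|W|$ on $Z$ is attained at a single reduced point, where $W > 0$.
For $r = 2$ it is attained at two reduced points, where $W$ takes opposite real values.
In both cases Conjecture~$\cO$ holds.
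Finally, $N = r(3k + 3b + 2) < 6rk$, so by~\eqref{eq:period-bound}, \eqref{eq:w-estimate} and Lemma~\ref{lemma:types}
\begin{equation*}
\gamma(X) < 6rk < r(4k^3 - 1) < T(X) = \tau(X).
\end{equation*}
By the same lemma, Gamma conjecture~I fails for $X$.
\end{proof}

\bigskip

Toric manifolds have infinite automorphism groups, so the examples above are K-polystable but not K-stable.
The inequality $\gamma < \tau$, however, is inherited by a double cover.
Let $X$ be a manifold from Theorem~\ref{theorem:asymmetric} with $r = 2$, and write $-K_X = 2M$.
The class $M$ is ample on a toric manifold, hence very ample. Let
\begin{equation*}
f \colon Y \to X
\end{equation*}
be the double cover branched along a smooth divisor in $|2M|$.

\begin{theorem}
\label{theorem:stable}
The manifold $Y$ is a K-stable Fano manifold with $\gamma(Y) < \tau(Y)$.
In particular, it violates either Conjecture~$\cO$ or Gamma conjecture~I.
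\end{theorem}

\begin{proof}
We have $-K_Y = f^*M$, so $Y$ is Fano.
Dervan~\cite{D} proved that a Fano manifold is K-stable if it is a cyclic cover of a K-semistable Fano manifold $X$
branched along a smooth divisor in $|{-\lambda K_X}|$ with $\lambda \ge 1$.
This applies with $\lambda = 1$, because the K\"ahler--Einstein manifold $X$ is K-semistable.

To compute the $J$-function, consider the toric manifold $P = \PP_X(\cO \oplus \cO(-M))$
with tautological subbundle $\cO(-\xi)$.
Its two disjoint invariant sections have classes $\xi$ and $E = \xi - M$, so $\xi E = 0$.
There is an embedding $\iota \colon Y \hookrightarrow P$ over $X$ as a divisor of class~$2\xi$.
Both $2\xi$ and $-K_P - 2\xi = M$ are nef,
so the mirror theorem for toric complete intersections~\cite{G} applies.
It says that $\iota_*J_Y$ is obtained from the series
\begin{equation*}
I = 2\xi \sum_{d,l \ge 0} t^{M + d}\, q^{\xi + l}\, J_{2d}\,
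\frac{\prod_{j=1}^{2l} (2\xi + j)}{\prod_{j=1}^{l} (\xi + j)} \cdot
\frac{\prod_{j \le 0} (E + j)}{\prod_{j \le l - d} (E + j)}
\end{equation*}
by multiplying by a scalar function and changing variables.
Here $J_{2d}$ are the coefficients~\eqref{eq:givental} for~$X$.
The normalization is the one that makes the factor after $2\xi\, t^M q^\xi$ equal to $1$ plus terms of degree at least two,
where $\deg t = 1$, $\deg q = 0$, and divisor classes have degree one.

Since $\xi E = 0$, the terms with $l < d$ vanish.
In the other terms under the sum we may replace $E$ by $0$ and $\xi$ by~$M$. Put
\begin{equation*}
R_l = \frac{\prod_{j=1}^{2l} (2M + j)}{\prod_{j=1}^{l} (M + j)}.
\end{equation*}
Then $R_{l+1} = 4(M + l + \frac12)R_l$, so the sum over $l \ge d$ is a binomial series, and
\begin{equation*}
I = \frac{2\xi}{\sqrt{1 - 4q}}\, \sum_{d \ge 0} \Big(\frac{tq}{1 - 4q}\Big)^{M + d} R_d\, J_{2d}.
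\end{equation*}
A nonzero curve class on $X$ that is nonnegative on all invariant divisors has anticanonical degree at least~$4$:
either it has positive degree on a factor of the base, which contributes at least~$6$,
or it is a multiple of a line in a fiber~$\PP^3$.
So the summands of $J_2$ in~\eqref{eq:givental} have no component in $H^0(X,\CC)$.
It follows that the required normalization consists in multiplying by $\sqrt{1-4q}$ and using $q/(1-4q)$ as the new variable.
Restricting to the anticanonical line and pushing forward to $X$, we obtain
\begin{equation*}
f_*J_Y(t) = 2\,t^M \sum_{d \ge 0} R_d\, J_{2d}\, t^d.
\end{equation*}

Write $R_d = \frac{(2d)!}{d!}\,U_d$, where $U_d = \prod_{j=1}^{2d}(1 + 2M/j) \big/ \prod_{j=1}^{d}(1 + M/j)$.
The component of $U_d$ in $H^0(X,\CC)$ is~$1$.
Since $M$ is nilpotent, the norms of $U_d$ and $U_d^{-1}$ grow at most like a power of $\log d$.
Also, $J_d = 0$ for odd $d$. Therefore
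\begin{equation*}
\tau(Y) \ge \limsup_{d \to \infty}\, \big((2d)!\,\|J_{2d}\|\big)^{1/d} = \tau(X)^2.
\end{equation*}
The same computation for the components in $H^0$, on which $f_*$ is multiplication by~$2$, gives $\gamma(Y) = \gamma(X)^2$.
So $\gamma(Y) < \tau(Y)$ by Theorem~\ref{theorem:asymmetric}, and the last claim follows from Lemma~\ref{lemma:types}.
\end{proof}

\begin{remark}
The theorems concern the conjectures as stated in~\cite{GGI}.
They do not contradict the modified Gamma conjecture~I of~\cite{GHIKLS},
in which $T(X)$ is replaced by the growth rate of the quantum period.
They show that the modification is needed even for K\"ahler--Einstein manifolds,
and that the two numbers can be far apart: the ratio $T(X)/\gamma(X)$ is unbounded in both families.
All our examples have Picard number at least three,
and they say nothing about Fano manifolds of Picard number one.
\end{remark}

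\end{document}
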